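# GENERIC LIFTS, FIBRATIONS, AND YONEDA'S LEMMA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riehl and Verity characterize the cartesian fibrations in a 2-category with weak comma objects by two adjointness conditions, and use this to prove a Yoneda lemma in any $\infty$-cosmos. The difficulty in both results is that a 2-cell into a weak comma object is not determined by its projections.

We give short proofs of both theorems in their original generality. They rest on a fourth characterization that concerns a single 2-cell: the comma cone of the fibration has a lift that is invertible over identities and has only invertible vertical endomorphisms. The same 2-cell supplies the inverse to the Yoneda map.

## Contents

1. Introduction
2. 2-categorical background
3. Cartesian fibrations
4. The Yoneda lemma

## 1. Introduction

A *fibration* of categories can be recognized by the existence of cartesian lifts or by the existence of an adjoint to a comparison functor [3]. Street showed that the second description makes sense in any 2-category with suitable limits, and proved a Yoneda lemma there [9]. Riehl and Verity extended this theory to the homotopy 2-category of an $\infty$-*cosmos* [7]. In that setting comma objects and cartesian 2-cells have only weak universal properties: the induced 2-cells exist, but need not be unique. The classical proofs, which compare 2-cells by comparing their projections, therefore break down.

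This paper recovers proofs of about the classical length. Let $p\colon E\twoheadrightarrow B$ be an isofibration, let $\phi\colon p_0\Rightarrow pp_1$ be the cone of the comma object $B\downarrow p$, and let $i\colon E\to B\downarrow p$ and $k\colon E^2\to B\downarrow p$ be the comparison functors. A *generic lift* is a 2-cell $\chi\colon r\Rightarrow p_1$ with $p\chi=\phi$ and $\chi i$ invertible. It is *rigid* if every $\gamma\colon r\Rightarrow r$ with $p\gamma=\mathrm{id}$ and $\chi\cdot\gamma=\chi$ is invertible. After fixing definitions in §2, we prove the following in §3. The equivalence of the first three conditions is the main theorem of [7], Theorem 4.1.10 there.

**3.2.1. Theorem.** *In a 2-category with weak comma objects, the following conditions on an isofibration $p\colon E\twoheadrightarrow B$ are equivalent.*

*(i) $p$ is a cartesian fibration.*

*(ii) $i$ has a right adjoint over $B$.*

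*(iii) $k$ has a right adjoint with invertible counit.*

*(iv) $p$ has a rigid generic lift.*

A generic lift gives all the factorizations we need by one formula. What remains in each implication is to show that some 2-cell is invertible, and rigidity does this. Rigidity itself follows from (ii) by a single use of interchange. This replaces the most intricate step of [7, §7], the passage from (ii) to (iii). That step takes mates along a further adjunction between $E$ and $E^2$ and then compares two candidate counits. We do neither.

In §4 we deduce the Yoneda lemma. Theorem 6.0.1 of [7] is the case in which $f$ is a point.

**4.0.1. Theorem** (Yoneda lemma). *Let $p\colon E\twoheadrightarrow B$ be a cartesian fibration in an $\infty$-cosmos and let $f\colon A\to B$ be a functor. Restriction along $t\colon A\to B\downarrow f$ is an equivalence of quasi-categories*
$$\mathrm{map}^{\mathrm{cart}}_B(B\downarrow f,E)\simeq\mathrm{map}_B(A,E).$$

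The proof in [7] depends on pullback stability of cartesian fibrations, the characterization of cartesian functors by mates, composition and cancellation of cartesian 2-cells, and the lifting of an adjunction from a lax slice along a smothering 2-functor. We need none of these. Generic lifts are visibly preserved by mapping spaces, and this is enough to write down the inverse.

Both theorems have later treatments. The book [8, Chapter 5] studies cartesian arrows through absolute lifting diagrams and the limits of an $\infty$-cosmos, and so uses more structure than Theorem 3.2.1 provides. Buchholtz and Weinberger [1] prove analogues in simplicial type theory, where lifts are unique up to contractible choice. Allowing a general $f$ in Theorem 4.0.1 is not new; see [8, §5.7] and, for quasi-categories, [2, §4].

References of the form I.x.x.x are to [6]. No result of [7] is assumed. Apart from elementary category theory and the standard closure properties of quasi-categories, we import only three facts, stated in 4.2.1. None of them concerns cartesian fibrations.

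**1.1. Acknowledgments.** Lifting the comma cone itself is the classical method of Gray and Street; Weber [10, Theorem 2.7] gives a concise version for strict commas. The definitions, the constructions of the two right adjoints, and the outline of (iii) ⇒ (i) are those of [7]. Lemma 2.1.1 is standard (compare I.4.1.2), and Remark 3.1.5 is a relative of Paré's idempotent [5, Exercise IV.1.4], [4, Tag 02CX]. The inverse to the Yoneda map is cartesian transport, as in [1, 7, 8]. Our contribution is condition (iv), its analysis in §3.1, and the resulting proofs.

## 2. 2-categorical background

We work in a strict 2-category $\mathcal C$. Juxtaposition denotes composition of 1-cells and whiskering, and a dot denotes vertical composition. *Interchange* is the identity $\gamma a'\cdot u\theta=v\theta\cdot\gamma a$ for 2-cells $\theta\colon a\Rightarrow a'$ and $\gamma\colon u\Rightarrow v$.

### 2.1. Adjunctions and comma objects.

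**2.1.1. Lemma.** *Suppose given $f\colon A\to B$ and $u\colon B\to A$, with 2-cells $\eta\colon\mathrm{id}\Rightarrow uf$ and $\epsilon\colon fu\Rightarrow\mathrm{id}$ such that $\epsilon f\cdot f\eta$ and $u\epsilon\cdot\eta u$ are invertible. Then $\epsilon$ is the counit of an adjunction $f\dashv u$.*

*Proof.* For $\alpha\colon a\Rightarrow ub$ and $\beta\colon fa\Rightarrow b$, put $\Phi\alpha=\epsilon b\cdot f\alpha$ and $\Psi\beta=u\beta\cdot\eta a$. By interchange,
$$\Phi\Psi\beta=\beta\cdot(\epsilon f\cdot f\eta)a,\qquad \Psi\Phi\alpha=(u\epsilon\cdot\eta u)b\cdot\alpha,$$
so $\Phi$ is bijective. Take $\eta'=\Phi^{-1}(\mathrm{id}_f)$ as unit. One triangle identity holds by definition, and the other because $\Phi(u\epsilon\cdot\eta'u)=\epsilon=\Phi(\mathrm{id}_u)$. □

**2.1.2. Definition** (comma object). Let $f\colon A\to B$, and consider an object $B\downarrow f$ with 1-cells $p_0\colon B\downarrow f\to B$ and $p_1\colon B\downarrow f\to A$ and a 2-cell $\phi\colon p_0\Rightarrow fp_1$. Given $a,a'\colon X\to B\downarrow f$, a pair of 2-cells $\theta_0\colon p_0a\Rightarrow p_0a'$ and $\theta_1\colon p_1a\Rightarrow p_1a'$ is *compatible* if
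$$\phi a'\cdot\theta_0=f\theta_1\cdot\phi a.$$
The *components* $(p_0\theta,p_1\theta)$ of any $\theta\colon a\Rightarrow a'$ are compatible, by interchange. We call $B\downarrow f$ a (weak) *comma object* if:

- **(C1)** Every $\alpha\colon b\Rightarrow fc$ is *represented* by some $a$, meaning that $p_0a=b$, $p_1a=c$ and $\phi a=\alpha$.
- **(C2)** Every compatible pair occurs as the components of some 2-cell.
- **(C3)** A 2-cell with invertible components is invertible.

We assume that $\mathcal C$ has these comma objects, as does every abstract homotopy 2-category in the sense of [7].

**2.1.3. Lemma.** *Let $i\colon A\to B\downarrow f$ represent $\mathrm{id}_f$, so that $p_0i=f$ and $p_1i=\mathrm{id}_A$. There is a 2-cell $\kappa\colon\mathrm{id}\Rightarrow ip_1$ with components $(\phi,\mathrm{id})$. Any adjunction $i\dashv r$ has invertible unit.*

*Proof.* The pair $(\phi,\mathrm{id})$ is compatible because $\phi i=\mathrm{id}$. We have $p_1\kappa=\mathrm{id}$, and $\kappa i$ is invertible by (C3). So Lemma 2.1.1 gives $p_1\dashv i$ with identity counit. Hence the functor $\hom(A,i)$ is fully faithful, and a fully faithful left adjoint has invertible unit [5, §IV.3]. Evaluate that unit at $\mathrm{id}_A$. □

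### 2.2. Cartesian 2-cells.

Fix $p\colon E\to B$. It is an *isofibration* if every invertible $\beta\colon b\Rightarrow pe$ equals $p\lambda$ for some invertible $\lambda$ with codomain $e$. A 2-cell $\gamma$ into $E$ is *vertical* if $p\gamma$ is an identity.

**2.2.1. Definition** (cartesian fibration). A 2-cell $\sigma\colon e'\Rightarrow e\colon X\to E$ is *cartesian* for $p$ if it has the following two properties.

- (induction) Given $\tau\colon e''\Rightarrow e$ and $\gamma\colon pe''\Rightarrow pe'$ with $p\tau=p\sigma\cdot\gamma$, there is $\bar\gamma\colon e''\Rightarrow e'$ with $p\bar\gamma=\gamma$ and $\sigma\cdot\bar\gamma=\tau$.
- (conservativity) Every vertical $\gamma\colon e'\Rightarrow e'$ with $\sigma\cdot\gamma=\sigma$ is invertible.

An isofibration $p$ is a *cartesian fibration* if every $\alpha\colon b\Rightarrow pe$ equals $p\sigma$ for some cartesian $\sigma$ with codomain $e$, and $\sigma x$ is cartesian whenever $\sigma$ is cartesian and $x\colon X'\to X$ is a 1-cell.

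**2.2.2. Lemma.** *Let $\sigma$ be cartesian.*

*(i) If $\alpha$ and $\beta$ are invertible, then $\alpha\cdot\sigma\cdot\beta$ is cartesian.*

*(ii) If $\gamma$ is vertical, then $\sigma\cdot\gamma$ is cartesian if and only if $\gamma$ is invertible.*

*Since identities are cartesian, it follows that vertical cartesian 2-cells are invertible.*

*Proof.* (i) The induction problem $(\tau,\gamma)$ is solved by $\beta^{-1}\cdot\bar\gamma$, where $\bar\gamma$ solves $(\alpha^{-1}\cdot\tau,\ p\beta\cdot\gamma)$ for $\sigma$. Conservativity follows by conjugating with $\beta$.

(ii) If $\sigma\cdot\gamma$ is cartesian, induction gives a vertical $\gamma'$ with $\sigma\cdot\gamma\cdot\gamma'=\sigma$. Conservativity of $\sigma$ and of $\sigma\cdot\gamma$ makes $\gamma\cdot\gamma'$ and $\gamma'\cdot\gamma$ invertible, so $\gamma$ is invertible. The converse is a case of (i). □

## 3. Cartesian fibrations

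We establish two properties of generic lifts in §3.1 and deduce the characterization theorem in §3.2.

### 3.1. Generic lifts.

**3.1.1. Notation.** Fix $p\colon E\to B$. Write $(p_0,p_1,\phi)$ for the cone of $B\downarrow p$ and $(q_0,q_1,\psi)$ for that of $E^2=E\downarrow\mathrm{id}_E$. Choose $i\colon E\to B\downarrow p$ representing $\mathrm{id}_p$ and $k\colon E^2\to B\downarrow p$ representing $p\psi$. Thus
$$p_0i=p,\quad p_1i=\mathrm{id},\quad \phi i=\mathrm{id};\qquad\quad p_0k=pq_0,\quad p_1k=q_1,\quad\phi k=p\psi.$$
An adjunction $i\dashv r$ *over $B$* is one in the slice 2-category $\mathcal C/B$. This means that $pr=p_0$ and that the unit $\eta$ and counit $\epsilon$ satisfy $p\eta=\mathrm{id}$ and $p_0\epsilon=\mathrm{id}$.

**3.1.2. Definition** (generic lift). A *generic lift* for $p$ is a 2-cell $\chi\colon r\Rightarrow p_1\colon B\downarrow p\to E$ such that $p\chi=\phi$ and $\chi i$ is invertible. It is *rigid* if it has the conservativity property of Definition 2.2.1.

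Note that $pr=p_0$ and that $\chi i$ is vertical. Rigidity is required of $\chi$ alone, not of its restrictions.

**3.1.3. Lemma** (factorization). *Let $\chi$ be a generic lift. For any $\theta\colon ie\Rightarrow a\colon X\to B\downarrow p$, the 2-cell*
$$\theta^\flat:=r\theta\cdot(\chi ie)^{-1}\colon e\Rightarrow ra$$
*satisfies $p\theta^\flat=p_0\theta$ and $\chi a\cdot\theta^\flat=p_1\theta$. Consequently every $\chi a$ has the induction property.*

*Proof.* The first equation holds because $\chi i$ is vertical and $pr=p_0$. The second is the interchange identity $\chi a\cdot r\theta=p_1\theta\cdot\chi ie$. If $\tau\colon e\Rightarrow p_1a$ and $\gamma\colon pe\Rightarrow p_0a$ satisfy $p\tau=\phi a\cdot\gamma$, then (C2) gives $\theta\colon ie\Rightarrow a$ with components $(\gamma,\tau)$, and $\theta^\flat$ solves the induction problem. □

**3.1.4. Lemma** (rigidity). *Let $\chi$ be a generic lift. There exists $\epsilon\colon ir\Rightarrow\mathrm{id}$ with components $(\mathrm{id},\chi)$. For any such $\epsilon$, the lift $\chi$ is rigid if and only if $r\epsilon$ is invertible.*

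*Proof.* The pair $(\mathrm{id},\chi)$ is compatible since $p\chi=\phi$. By Lemma 3.1.3, $\epsilon^\flat=r\epsilon\cdot(\chi ir)^{-1}$ is vertical and $\chi\cdot\epsilon^\flat=\chi$. So if $\chi$ is rigid, then $\epsilon^\flat$ and $r\epsilon$ are invertible.

Conversely, suppose $\chi\cdot\gamma=\chi$. Then $\gamma i=\mathrm{id}$, because $\chi i$ is invertible. Interchange gives
$$\gamma\cdot r\epsilon=r\epsilon\cdot\gamma ir=r\epsilon .$$
If $r\epsilon$ is invertible, then $\gamma=\mathrm{id}$. □

**3.1.5. Remark.** Taking $\gamma=\epsilon^\flat$ in the last display shows that $\epsilon^\flat$ is idempotent. So a generic lift is rigid exactly when this one idempotent is the identity.

### 3.2. The characterization theorem.

**3.2.1. Theorem.** *The following conditions on an isofibration $p\colon E\twoheadrightarrow B$ in $\mathcal C$ are equivalent.*

*(i) $p$ is a cartesian fibration.*

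*(ii) $i$ has a right adjoint over $B$.*

*(iii) $k$ has a right adjoint with invertible counit.*

*(iv) $p$ has a rigid generic lift.*

*Moreover, if $\chi\colon r\Rightarrow p_1$ is any rigid generic lift, then $i\dashv r$ over $B$ and $\chi a$ is cartesian for every $a\colon X\to B\downarrow p$.*

*Proof.* We show that (ii) ⇔ (iv) and that (i) ⇒ (iv) ⇒ (iii) ⇒ (i).

**(iv) ⇒ (ii):** Take $\epsilon$ as in Lemma 3.1.4 and put $\eta=(\chi i)^{-1}$. Both lie over $B$. The 2-cell $r\epsilon$ is invertible by that lemma, and $\epsilon i$ is invertible because its components are $(\mathrm{id},\chi i)$. Apply Lemma 2.1.1 in $\mathcal C/B$.

**(ii) ⇒ (iv):** Let $i\dashv r$ over $B$, with unit $\eta$ and counit $\epsilon$, and put $\chi=p_1\epsilon$. Compatibility of the components $(\mathrm{id},\chi)$ of $\epsilon$ says that $p\chi=\phi$. The triangle identities give $\chi i\cdot\eta=\mathrm{id}$ and $r\epsilon\cdot\eta r=\mathrm{id}$, and $\eta$ is invertible by Lemma 2.1.3. So $\chi i$ and $r\epsilon$ are invertible, and Lemma 3.1.4 applies.

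**(i) ⇒ (iv):** Let $\chi$ be a cartesian lift of $\phi$. It is rigid by definition, and $\chi i$ is cartesian and vertical, hence invertible.

**(iv) ⇒ (iii):** Let $s\colon B\downarrow p\to E^2$ represent $\chi$. Then $ks$ represents $p\chi=\phi$, so there is an invertible $\nu\colon ks\Rightarrow\mathrm{id}$ with identity components. Since $p\chi k=p\psi$, Lemma 3.1.3 gives a vertical $\zeta\colon q_0\Rightarrow rk$ with
$$\chi k\cdot\zeta=\psi .$$
As $\chi k=\psi sk$, this equation says that $(\zeta,\mathrm{id})$ is compatible. Let $\mu\colon\mathrm{id}\Rightarrow sk$ have these components.

By Lemma 2.1.1, it suffices to show that $k\mu$ and $\mu s$ are invertible. The components of $k\mu$ are identities, and those of $\mu s$ are $(\zeta s,\mathrm{id})$. Now $r\nu\cdot\zeta s\colon r\Rightarrow r$ is vertical, and
$$\chi\cdot r\nu\cdot\zeta s=p_1\nu\cdot\chi ks\cdot\zeta s=\psi s=\chi .$$
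Rigidity makes $r\nu\cdot\zeta s$ invertible, and hence also $\zeta s$.

**(iii) ⇒ (i):** Let $k\dashv s$ with invertible counit $\nu$. For any $a\colon X\to B\downarrow p$ and $g\colon X\to E^2$, whiskering with $k$ is then a bijection from 2-cells $g\Rightarrow sa$ to 2-cells $kg\Rightarrow ksa$. We claim that $\sigma=\psi sa$ is cartesian.

Given an induction problem $(\tau,\gamma)$ for $\sigma$, let $g$ represent $\tau$. The pair $(\gamma,\mathrm{id})$ is compatible for $kg$ and $ksa$, so it gives the components of $k\theta$ for some $\theta\colon g\Rightarrow sa$. Then $pq_0\theta=\gamma$ and $q_1\theta=\mathrm{id}$. Compatibility of the components of $\theta$ reads $\sigma\cdot q_0\theta=\tau$, so $q_0\theta$ is a solution.

If $\gamma$ is vertical and $\sigma\cdot\gamma=\sigma$, choose $\theta\colon sa\Rightarrow sa$ with components $(\gamma,\mathrm{id})$. Then $k\theta$ has identity components and is invertible. Whiskering with $k$ is an isomorphism from the endomorphism monoid of $sa$ to that of $ksa$, so $\theta$ and $\gamma=q_0\theta$ are invertible. This proves the claim.

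Since $p$ is an isofibration, $(p_0\nu)^{-1}$ lifts to an invertible $\lambda\colon r\Rightarrow q_0s$. Put $\chi=p_1\nu\cdot\psi s\cdot\lambda$. Compatibility of the components of $\nu$ gives $p\chi=\phi$. By the claim and Lemma 2.2.2, each $\chi a$ is a cartesian lift of $\phi a$, so (C1) provides all the required lifts.

Finally, let $\sigma$ be any cartesian 2-cell and let $a$ represent $p\sigma$. Then $\sigma=\chi a\cdot\gamma$ for a vertical $\gamma$, which is invertible by Lemma 2.2.2. Hence $\sigma x=\chi ax\cdot\gamma x$ is cartesian for every $x$.

For the last assertion, we obtained $i\dashv r$ in (iv) ⇒ (ii). The right adjoint $s$ constructed in (iv) ⇒ (iii) has $\psi s=\chi$, so $\chi a=\psi sa$ is cartesian by the claim above. □

## 4. The Yoneda lemma

Let $\mathcal K$ be an $\infty$-cosmos [7, Definition 2.1.1]. Its *homotopy 2-category* $\mathcal K_2$ consists of the cofibrant objects, with hom-categories the homotopy categories of the quasi-categories $\mathrm{map}(X,Y)$. Let $p\colon E\twoheadrightarrow B$ be an isofibration of $\mathcal K$ that is a cartesian fibration in $\mathcal K_2$. For $g\colon X\to B$, write $\mathrm{map}_B(g,p)$ for the fibre over $g$ of $\mathrm{map}(X,E)\twoheadrightarrow\mathrm{map}(X,B)$.

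Given $f\colon A\to B$ in $\mathcal K_2$, write $(\pi_0,\pi_1,\omega)$ for the cone of $D=B\downarrow f$, and let $t\colon A\to D$ represent $\mathrm{id}_f$. A functor $D\to E$ over $B$ is *cartesian* if it carries $\pi_0$-cartesian 2-cells to $p$-cartesian ones. These functors span a full sub-quasi-category $\mathrm{map}^{\mathrm{cart}}_B(\pi_0,p)$ of $\mathrm{map}_B(\pi_0,p)$.

**4.0.1. Theorem** (Yoneda lemma). *Restriction along $t$ is an equivalence of quasi-categories*
$$T\colon\mathrm{map}_B^{\mathrm{cart}}(\pi_0,p)\longrightarrow\mathrm{map}_B(f,p).$$

Taking $A$ to be a cofibrant replacement of the terminal object gives [7, Theorem 6.0.1]. We identify the relevant cartesian 2-cells in §4.1 and construct the inverse in §4.2.

### 4.1. Cartesian 2-cells and comma objects.

The next two lemmas hold in any $\mathcal C$ as in §2.

**4.1.1. Lemma.** *The projection $\pi_0\colon B\downarrow f\to B$ is a cartesian fibration. A 2-cell $\sigma$ is $\pi_0$-cartesian if and only if $\pi_1\sigma$ is invertible.*

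*Proof.* Any $\beta\colon b\Rightarrow\pi_0d$ lifts to a 2-cell $d'\Rightarrow d$ with components $(\beta,\mathrm{id})$, where $d'$ represents $\omega d\cdot\beta$. This lift is invertible when $\beta$ is, so $\pi_0$ is an isofibration.

Let $\chi$ be such a lift of the cone of $B\downarrow\pi_0$. By (C3), $\chi i$ is invertible. If $\gamma$ is vertical and $\chi\cdot\gamma=\chi$, then both $\pi_0\gamma$ and $\pi_1\gamma$ are identities, so $\gamma$ is invertible. Thus $\chi$ is a rigid generic lift, and Theorem 3.2.1 applies.

Any $\sigma$ factors as $\chi a\cdot\gamma$ with $\gamma$ vertical, and then $\pi_1\gamma=\pi_1\sigma$. By Lemma 2.2.2, $\sigma$ is cartesian exactly when $\gamma$ is invertible. By (C3), this holds exactly when $\pi_1\sigma$ is invertible. □

**4.1.2. Lemma.** *Let $\chi\colon r\Rightarrow p_1$ be a rigid generic lift for an isofibration $p$. If $\theta\colon a'\Rightarrow a\colon X\to B\downarrow p$ has $p_1\theta$ invertible, then $r\theta$ is $p$-cartesian.*

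*Proof.* Transposition $\xi\mapsto\xi^\sharp$ across the adjunction $i\dashv r$ over $B$ is a bijection satisfying $p_0\xi^\sharp=p\xi$ and $(r\theta\cdot\xi)^\sharp=\theta\cdot\xi^\sharp$. It therefore identifies the solutions of an induction problem $(\tau,\gamma)$ for $r\theta$ with those of $(\tau^\sharp,\gamma)$ for $\theta$. The latter exist because $\theta$ is $p_0$-cartesian, by Lemma 4.1.1.

Suppose $\gamma$ is vertical and $r\theta\cdot\gamma=r\theta$. Compose with $\chi a$, use $\chi a\cdot r\theta=p_1\theta\cdot\chi a'$, and cancel $p_1\theta$. This gives $\chi a'\cdot\gamma=\chi a'$, so $\gamma$ is invertible because $\chi a'$ is cartesian. □

### 4.2. Proof of the Yoneda lemma.

**4.2.1. Recall.** We use three facts about the homotopy 2-category $\mathrm{qCat}_2$ of quasi-categories.

- **(Q1)** A 2-cell between functors $Q\to Z$ is invertible if its value at each vertex of $Q$ is invertible (I.3.2.3).
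- **(Q2)** Let $F$ be a fibre of an isofibration $Z\twoheadrightarrow Y$. Two functors $Q\to F$ related by a vertical invertible 2-cell into $Z$ are isomorphic as functors into $F$ (a case of I.3.3.14). The same then holds for full sub-quasi-categories of $F$.
- **(Q3)** For any $g\colon Z\to Y$, the pullback $Y^{\Delta^1}\times_YZ$ is a comma object $Y\downarrow g$ (I.3.3.18).

**4.2.2. Observation** (mapping spaces). Let $X$ be cofibrant. Lifting problems for $\mathrm{map}(X,-)$ transpose to lifting problems for $X$ against Leibniz cotensors. So the axioms of an $\infty$-cosmos show that $\mathrm{map}(X,-)$ takes values in quasi-categories and preserves isofibrations and trivial fibrations. Being representable, it also preserves pullbacks and cotensors.

For any $g\colon C\to B$ in $\mathcal K_2$, let $B\downarrow g$ be a cofibrant replacement of $(\Delta^1\pitchfork B)\times_BC$. Then $\mathrm{map}(X,B\downarrow g)$ maps by a trivial fibration to the comma object of (Q3) for $\mathrm{map}(X,g)$. Trivial fibrations induce surjective equivalences on hom-categories, so $\mathrm{map}(X,B\downarrow g)$ also satisfies (C1)–(C3) in $\mathrm{qCat}_2$. Testing on $\Delta^0$ shows that $B\downarrow g$ is a comma object in $\mathcal K_2$.

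We use lower and upper stars for post- and precomposition on mapping spaces; these operations commute. An underline turns a cell $X\to Y$ of $\mathcal K_2$ into the corresponding constant cell $Q\to\mathrm{map}(X,Y)$, for any $Q$.

*Proof of Theorem 4.0.1.* Put $M=\mathrm{map}_B^{\mathrm{cart}}(\pi_0,p)$ and $N=\mathrm{map}_B(f,p)$. Let $m\colon M\to\mathrm{map}(D,E)$ and $n\colon N\to\mathrm{map}(A,E)$ be the inclusions, so that $nT=t^*m$. Choose a rigid generic lift $\chi\colon r\Rightarrow p_1$ for $p$. By Observation 4.2.2, $\mathrm{map}(D,B\downarrow p)$ is a comma object for $p_*$, and $\chi_*$ is a generic lift for $p_*$.

**The inverse.** Let $a\colon N\to\mathrm{map}(D,B\downarrow p)$ represent the 2-cell
$$\underline\omega\colon\ \underline{\pi_0}\Longrightarrow\underline{f\pi_1}=p_*\pi_1^*n .$$
Its value at a vertex $e$ of $N$ is a functor $a_e\colon D\to B\downarrow p$ with $p_0a_e=\pi_0$ and $p_1a_e=e\pi_1$. If $\sigma$ is $\pi_0$-cartesian, then $p_1a_e\sigma=e\pi_1\sigma$ is invertible by Lemma 4.1.1, so $ra_e\sigma$ is $p$-cartesian by Lemma 4.1.2. Thus each $ra_e$ is a cartesian functor. Since $p_*r_*a=\underline{\pi_0}$, we have $r_*a=mR$ for a functor $R\colon N\to M$.

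**The composite $TR$.** Consider
$$t^*\chi_*a\colon\ nTR=t^*r_*a\Longrightarrow t^*\pi_1^*n=n .$$
It lies over $\underline{\omega t}=\mathrm{id}$. Its value at $e$ is $\chi a_et$, which is cartesian and vertical, hence invertible. By (Q1) and (Q2), $TR\cong\mathrm{id}_N$.

**The composite $RT$.** By Lemma 2.1.3 there is $\kappa\colon\mathrm{id}_D\Rightarrow t\pi_1$ with components $(\omega,\mathrm{id})$. It is $\pi_0$-cartesian by Lemma 4.1.1. The 2-cells
$$\kappa^*m\colon m\Longrightarrow\pi_1^*t^*m\qquad\text{and}\qquad\chi_*aT\colon mRT\Longrightarrow\pi_1^*nT$$
have the same codomain, and both lie over $\underline\omega$. Lemma 3.1.3, applied in $\mathrm{qCat}_2$, gives a vertical $\xi\colon m\Rightarrow mRT$ with $\chi_*aT\cdot\xi=\kappa^*m$. At a vertex $F$ of $M$ this equation reads
$$\chi a_{Ft}\cdot\xi_F=F\kappa .$$
Both $\chi a_{Ft}$ and $F\kappa$ are $p$-cartesian, the latter because $F$ is a cartesian functor. So $\xi_F$ is invertible by Lemma 2.2.2. By (Q1) and (Q2), $\mathrm{id}_M\cong RT$, and $T$ is an equivalence. □

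## References

[1] U. Buchholtz and J. Weinberger. Synthetic fibered $(\infty,1)$-category theory. *Higher Structures*, 7(1), 2023. arXiv:2105.01724.

[2] D. Gepner, R. Haugseng, and T. Nikolaus. Lax colimits and free fibrations in $\infty$-categories. *Doc. Math.*, 22, 2017. arXiv:1501.02161.

[3] J. W. Gray. Fibred and cofibred categories. In *Proc. Conf. Categorical Algebra (La Jolla, 1965)*, pages 21–83. Springer, 1966.

[4] J. Lurie. *Kerodon*. https://kerodon.net.

[5] S. Mac Lane. *Categories for the Working Mathematician*. Springer, 1971.

[6] E. Riehl and D. Verity. The 2-category theory of quasi-categories. *Adv. Math.*, 280:549–642, 2015.

[7] E. Riehl and D. Verity. Fibrations and Yoneda's lemma in an $\infty$-cosmos. *J. Pure Appl. Algebra*, 221:499–564, 2017. arXiv:1506.05500.

[8] E. Riehl and D. Verity. *Elements of $\infty$-Category Theory*. Cambridge University Press, 2022.

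[9] R. Street. Fibrations and Yoneda's lemma in a 2-category. In *Category Seminar (Sydney, 1972/1973)*, Lecture Notes in Math. 420, pages 104–133. Springer, 1974.

[10] M. Weber. Strict 2-toposes. arXiv:math/0606393, 2006.
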